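\documentclass{amsart}
\usepackage{amssymb,amsmath}

\def\OO{{\mathcal O}}
\def\Car{{\mathcal C}}
\def\FF{{\mathbb F}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\pp{{\mathfrak p}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gal}{\operatorname{Gal}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[An elementary proof of Helm's theorem]{An elementary proof of Helm's theorem on \'etale self-isogenies of ordinary abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Helm used unitary Shimura varieties to find, in each characteristic $p$, an ordinary abelian variety without isotrivial factors that has a nontrivial \'etale self-isogeny of $p$-power degree. We find one inside the Jacobian of an explicit cyclic cover of the projective line. The proof is the same for all $p$, and rests on two short computations with differentials on this curve.
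\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an abelian variety without isotrivial factors over a function field $K$ of characteristic $p$. Scanlon asked whether the points of $A$ over the perfect closure $K^{p^{-\infty}}$ must form a finitely generated group. When they do, the work of Hrushovski~\cite{Hr} and of Ghioca and Moosa~\cite{GM} can be applied to the full Mordell--Lang conjecture for $A$.

R\"ossler~\cite{Ro} found several geometric conditions that guarantee finite generation, and Ambrosi~\cite{Am} characterized it by means of idempotents in $\End(A)\otimes\QQ_p$. In general, however, the answer is no, even for ordinary $A$. This follows from a theorem of Helm~\cite[Theorem 1.1]{He}. His proof, the only one we know of in the literature, uses Kottwitz's integral model of a unitary Shimura curve~\cite{Ko}, its properness, Dieudonn\'e theory, the density of the ordinary locus, and the nonemptiness of Newton strata~\cite{VW}.

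This note proves Helm's theorem with none of these tools, and over a specified global field.

\begin{thm}\label{thm:main}
Let $p$ be any prime and let $K=\FF_{p^5}(t)$. Then some ordinary abelian variety $A$ over $K$ without isotrivial factors carries an \'etale isogeny $\phi\colon A\to A$ whose degree is a power of $p$ greater than $1$.
\end{thm}

Throughout, $k=\overline{\FF}_p$, and an abelian variety over an extension of $k$ is \emph{constant} if it is a base change from $k$. ``Without isotrivial factors'' has its strongest meaning: no simple factor of $A_{\overline K}$ is isogenous to a constant abelian variety.

Our $\phi$ will be a nonzero nonunit $\alpha$ in a ring of algebraic integers $\OO$ acting on $A$. Scanlon's question is then answered as in~\cite[Corollary 1.2]{He}.

\begin{cor}
For this $A$ there is a finite extension $K'/K$ such that the group $M=A^\vee((K')^{p^{-\infty}})$ is not finitely generated.
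\end{cor}
\begin{proof}
The group $A^\vee(\overline K)$ has infinite rank~\cite[Theorem 10.1]{FJ}, so we may choose $K'$ such that $M$ contains a point of infinite order. The kernel of $\phi^\vee$ is Cartier dual to an \'etale $p$-group, hence infinitesimal, so $\phi^\vee$ is bijective on $M$. Thus $M$ is an $\OO[1/\alpha]$-module. Our point generates a copy of $\OO[1/\alpha]$, which is not finitely generated as a group.
\end{proof}

We will take for $A$ an abelian subvariety of the Jacobian of the curve
\begin{equation}\label{eq:curve}
y^N=\prod_{i=0}^4(x-t^i)^{p^i},\qquad N=1+p+p^2+p^3+p^4.
\end{equation}
Multiplication by $p$ permutes the exponents modulo $N$. This makes the Cartier matrix a sum of square blocks, and comparing degrees in $t$ shows that each block is invertible. The exponents add up to exactly $N$, which forces one prime above $p$ of the $N$th cyclotomic field to be absent from the Lie algebra. Finally, if the relevant part of the Jacobian were isotrivial, a single quadratic polynomial would take the value $it^{i-1}$ at every branch point $t^i$, and there is no such polynomial.

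Besides basic properties of Jacobians and finite group schemes, the proof uses Poincar\'e reducibility, the finiteness of class numbers, and two classical facts.
\begin{itemize}
\item Over an algebraically closed field, the Jacobian of a curve is ordinary if and only if the Cartier operator is bijective on regular differentials~\cite{Se}.
\item (Chow) Homomorphisms between abelian varieties over a separably closed field are unchanged by extending the field~\cite[Theorem 3.19]{Co}. In particular, simple abelian varieties over such a field remain simple.
\end{itemize}

{\em Attribution:}
The idea of obtaining $\phi$ from a principal power of a prime that is absent from the Lie algebra is taken from~\cite{He}. Proving that a Hasse--Witt determinant of a cyclic cover is nonzero by isolating an extreme monomial is a known method; see Bouw~\cite{Bo} and Lin, Mantovan and Singhal~\cite{LMS}. Their general theorems assume that $p$ is large compared with the degree of the cover, whereas here $p<N$. Lemma~\ref{lem:lift} is a Kodaira--Spencer argument written in coordinates, and the rigidity of ordinary abelian varieties proved at the start of Lemma~\ref{lem:nonzero} is well known.

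\section{Cyclic covers of the projective line}\label{sec:covers}

We begin with the standard formulas for the differentials on a cyclic cover and for the Cartier operator; compare~\cite{Bo,El}.

Let $K$ be a field of characteristic $p$ containing a root of unity $\zeta$ of order $N>1$. Choose finitely many distinct $t_i\in K$, and positive integers $n_i$ prime to $N$ whose sum is a positive multiple of $N$. Let $C$ be the normalization of $\PP^1_K$ in the extension
$$y^N=\prod_i(x-t_i)^{n_i}.$$
The map $x\colon C\to\PP^1$ is totally ramified over each $t_i$, at a rational point $Q_i$, and is \'etale elsewhere, including over $\infty$. Hence $C$ is smooth and geometrically connected. Let $\sigma$ be its automorphism with $\sigma^*x=x$ and $\sigma^*y=\zeta^{-1}y$.

For $j\in\ZZ$, let $r_i(j)\in\{0,\dots,N-1\}$ be the residue of $n_ij$ modulo $N$, and put
$$s(j)=\frac1N\sum_i r_i(j),\qquad y_j=y^j\prod_i(x-t_i)^{-\lfloor n_ij/N\rfloor}.$$
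These depend only on $j$ modulo $N$, and $y_j^N=\prod_i(x-t_i)^{r_i(j)}$. So $y_j$ has order $r_i(j)$ at $Q_i$ and order $-s(j)$ at each point over $\infty$. The corresponding orders of $dx$ are $N-1$ and $-2$, and neither $y_j$ nor $dx$ has other zeros or poles. Every rational differential on which $\sigma^*$ acts by $\zeta^j$ is $h\,dx/y_j$ for some $h\in K(x)$. Therefore $H^0(C,\Omega^1_{C/K})=\bigoplus_{j\in\ZZ/N}W_j$, where the $\zeta^j$-eigenspace is
\begin{equation}\label{eq:W}
W_j=\{\,h\,dx/y_j : h\in K[x],\ \deg h\le s(j)-2\,\}.
\end{equation}

Over $\overline K$, the Cartier operator $\Car$ is additive and satisfies $\Car(f^p\eta)=f\,\Car(\eta)$. It sends $x^{m-1}dx$ to $x^{m/p-1}dx$ if $p\mid m$, and to $0$ otherwise. For fixed $j$ we have $y_j^p=g\,y_{pj}$, where
$$g=\sum_m g_mx^m=\prod_i(x-t_i)^{d_i},\qquad d_i=\lfloor p\,r_i(j)/N\rfloor<p,$$
is a polynomial of degree $p\,s(j)-s(pj)$. It follows that $\Car$ maps $W_{pj}\otimes\overline K$ to $W_j\otimes\overline K$ by the rule
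\begin{equation}\label{eq:cartier}
\Car\Bigl(\frac{x^{b-1}dx}{y_{pj}}\Bigr)=\frac{\Car(g\,x^{b-1}dx)}{y_j}=\sum_{a\ge1}g_{pa-b}^{1/p}\,\frac{x^{a-1}dx}{y_j}.
\end{equation}

\section{The cover with five branch points}

From now on $K=\FF_{p^5}(t)$, and $C$ is the curve~\eqref{eq:curve}, so that $t_i=t^i$ and $n_i=p^i$ for $0\le i\le4$. Since $p^5\equiv1\pmod N$, the field $K$ contains $\zeta$, and replacing $j$ by $pj$ permutes the residues $r_i(j)$. For $j=1$ these residues are $1,p,\dots,p^4$, and for $j=1+p$ they are $1+p,\ p+p^2,\ p^2+p^3,\ p^3+p^4,\ p^4+1$. Hence
\begin{equation}\label{eq:s}
s(pj)=s(j),\qquad s(1)=1,\qquad s(1+p)=2.
\end{equation}
Note also that $1+p$ is prime to $N$, because $N\equiv1\pmod{1+p}$.

\begin{lemma}\label{lem:ordinary}
The Jacobian $J$ of $C$ is ordinary.
\end{lemma}
\begin{proof}
Fix $j$ with $s=s(j)\ge2$. By \eqref{eq:W}, \eqref{eq:cartier} and \eqref{eq:s}, it suffices to show that
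$$\Delta=\det(g_{pa-b})_{1\le a,b\le s-1}\in\FF_p[t]$$
is nonzero. Write $g=\prod_{\nu=1}^D(x-t^{e_\nu})$, with $D=(p-1)s$ and $e_1\le\dots\le e_D$. The exponent $i$ occurs $d_i<p$ times, so $e_{\nu+p}>e_\nu$ whenever both are defined.

For $0\le m\le D$, the coefficient $g_m$ is, up to sign, the sum of all products of $D-m$ of the $t^{e_\nu}$. In forming a product of largest degree, the only freedom is in choosing the copies of the smallest exponent used. The number of such products is thus a binomial coefficient $\binom{d_i}{u}$ with $0\le u\le d_i<p$, which is prime to $p$. So $g_m\ne0$ and
$$\deg_t g_m=e_{m+1}+\dots+e_D\qquad(0\le m\le D).$$

Now $\Delta$ is the signed sum of the terms $T_\pi=\prod_a g_{pa-\pi(a)}$, for $\pi$ a permutation of $\{1,\dots,s-1\}$, and $T_{\rm id}=\prod_a g_{(p-1)a}\ne0$. Suppose that $\pi\ne{\rm id}$ and $T_\pi\ne0$. Choose $a$ with $c=\pi(a)-\pi(a+1)>0$, and put $m=pa-\pi(a)$. Exchanging the values $\pi(a)$ and $\pi(a+1)$ replaces the factor $g_m\,g_{m+p+c}$ of $T_\pi$ by $g_{m+c}\,g_{m+p}$. The new indices lie between the old ones, so the new term is nonzero, and its degree is larger by
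$$\sum_{\nu=m+1}^{m+c}(e_{\nu+p}-e_\nu)>0.$$
Hence $T_{\rm id}$ is the only term of largest degree, and $\Delta\ne0$.
\end{proof}

Let $L\subset\overline K$ be the separable closure of $K$. It is separable algebraic over $k(t)$, so $\Omega^1_{L/k}=L\,dt$ is one-dimensional. Wherever $z$ is an \'etale coordinate on $C_L$, the sheaf $\Omega^1_{C_L/k}$ is therefore free on $dz$ and $dt$. Its quotient by $dt$ is $\Omega^1_{C_L/L}$.

Put $w=y_{1+p}$. By \eqref{eq:W} and \eqref{eq:s}, the differential $\omega=dx/w$ spans $W_{1+p}$.

\begin{lemma}\label{lem:lift}
The differential $\omega$ does not lift to a global section of $\Omega^1_{C_L/k}$.
\end{lemma}
\begin{proof}
Suppose that $\tilde\omega$ is a lift. As $p\nmid N$, we may replace it by its projection to the $\zeta^{1+p}$-eigenspace of $\sigma^*$. Then
$$\tilde\omega=\frac{dx-v\,dt}{w}$$
for a $\sigma$-invariant function $v$, that is, for some $v\in L(x)$.

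Away from the $Q_i$ and the points over $\infty$, the function $x$ is an \'etale coordinate and $w$ is a unit, so $v$ is regular. Over $\infty$, the function $1/x$ is an \'etale coordinate and $w$ has a double pole, so $v$ has at most a double pole. At $Q_i$, the function $x-t^i$ is a unit times $z^N$, for a uniformizer $z$. So $d(x-t^i)$ is divisible by $z^{N-1}$ in $\Omega^1_{C_L/k}$, and hence by $w$. Consequently
$$\tilde\omega-\frac{d(x-t^i)}{w}=\frac{it^{i-1}-v}{w}\,dt$$
is regular at $Q_i$, where $w$ vanishes. Altogether, $v$ is a polynomial $v_0+v_1x+v_2x^2$ with $v(t^i)=it^{i-1}$ for $0\le i\le4$.

Let $R(X)=(X-1)(X-t)(X-t^2)=\sum_{i=0}^3c_iX^i$. Then
$$R'(t)=\sum_i c_i\,it^{i-1}=\sum_i c_i\,v(t^i)=v_0R(1)+v_1R(t)+v_2R(t^2)=0.$$
This is absurd, since $t$ is a simple root of $R$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Let $\iota\colon C\to J$ be the Abel--Jacobi map based at $Q_0$, and write $\sigma$ also for the automorphism of $J$ with $\sigma\iota=\iota\sigma$. Factor $X^N-1=\Phi(X)\Psi(X)$, where $\Phi$ is the $N$th cyclotomic polynomial, and let $P\subseteq J$ be the image of $\Psi(\sigma)$. Since $\Phi(\sigma)$ kills $P$, the ring of cyclotomic integers $\OO=\ZZ[X]/(\Phi)$ acts on $P$, with $X$ acting as $\sigma$.

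Let $A$ be the sum of those simple abelian subvarieties of $P_L$ that are not isogenous to constant ones. These subvarieties are permuted by $\Gal(L/K)$ and by $\sigma$, so $A$ is defined over $K$ and stable under $\OO$. It is ordinary by Lemma~\ref{lem:ordinary}. By construction and Chow's theorem, it has no isotrivial factors.

Let $\pp$ be the kernel of the map $\OO\to k$ sending $X$ to $\zeta$. Choose $n\ge1$ and $\alpha\in\OO$ with $\pp^n=(\alpha)$, and let $\phi$ be the action of $\alpha$ on $A$. As $\alpha$ divides $p^n$, this is an isogeny of $p$-power degree.

The space $\Lie(A)$ lies in $\Lie(J)$, which is dual to $\bigoplus_jW_j$. So it is a sum of lines, on each of which $\OO$ acts through a map $X\mapsto\zeta^j$ with $W_j\ne0$. By \eqref{eq:W} and \eqref{eq:s}, $W_{p^i}=0$ for all $i$, so no such $\zeta^j$ is conjugate to $\zeta$ over $\FF_p$. The kernels of these maps are therefore maximal ideals other than $\pp$, and do not contain $\alpha$. Thus $\phi$ is invertible on $\Lie(A)$; that is, $\phi$ is \'etale.

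Suppose that $\phi$ has degree $1$. Then $\phi^{-1}$, like every endomorphism of $A$, is integral over $\ZZ$. It therefore lies in $\ZZ[\phi]$, and is the action of some $\beta\in\OO$. The element $1-\alpha\beta$ kills $A$. It is nonzero because $\alpha\in\pp$, so it divides a positive integer, and hence $A=0$. The next lemma rules this out and completes the proof.

\begin{lemma}\label{lem:nonzero}
The abelian variety $A$ is nonzero.
\end{lemma}
\begin{proof}
If $A=0$, then Poincar\'e reducibility gives an abelian variety $B$ over $k$ and an isogeny $B_L\to P_L$. Let $G$ be its kernel, of order $m$. Since $P$ is ordinary, so is $B$, and $B[m]=H\times\Gamma$ with $H$ infinitesimal and diagonalizable and $\Gamma$ a constant finite group. Over $\overline K$, the group $G$ is the product of its identity component, which lies in $H$, and its reduced subgroup, which lies in $\Gamma$. Over any extension of $k$, subgroup schemes of $H$ correspond to quotients of its character group, and those of $\Gamma$ to its abstract subgroups. So all of them are defined over $k$, and $G$ is the base change of a subgroup scheme $G_0\subseteq B$. Thus $P_L\cong(P_0)_L$, with $P_0=B/G_0$.

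It follows that every element of
$$H^0(P_L,\Omega^1_{P_L/L})=H^0(P_0,\Omega^1_{P_0/k})\otimes_kL$$
lifts to a global section of $\Omega^1_{P_L/k}$. Its pullback under $f=\Psi(\sigma)\circ\iota\colon C\to P$ then lifts to a global section of $\Omega^1_{C_L/k}$.

Write $\omega=\iota^*\eta$, with $\eta$ a regular differential on $J$. Then
$$f^*(\eta|_P)=\Psi(\sigma^*)\,\omega=\Psi(\zeta^{1+p})\,\omega.$$
The scalar $\Psi(\zeta^{1+p})$ is nonzero, because $\zeta^{1+p}$ has order $N$ and the roots of $\Psi$ have smaller order. So $\omega$ lifts, contradicting Lemma~\ref{lem:lift}.
\end{proof}

\begin{rem}
The example descends to $\FF_p(t)$, and so the theorem holds over every global function field. Indeed, $C$ and $J$ are defined over $\FF_p(t)$, and the Frobenius element of $\Gal(K/\FF_p(t))$ conjugates $\sigma$ to $\sigma^p$. The substitution $X\mapsto X^p$ preserves the ideal $(\Psi)$ of $\ZZ[X]/(X^N-1)$, so $P$ descends, and with it $A$. The same substitution fixes $\pp$. We may thus replace $\alpha$ by the product of its five conjugates under this substitution, and then $\phi$ descends too.
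\end{rem}

\begin{rem}
We have not tried to make $A$ small. The curve $C$ has genus $3(N-1)/2$, which grows with $p$, while Helm's example has dimension four in every characteristic.
\end{rem}

\end{document}
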